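\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sH}{\mathfrak H}
\newcommand{\dC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Energy Estimate and Quasi-Sectorial Contractions]
{An Energy Estimate and Quasi-Sectorial Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arlinski\u{\i} and Zagrebnov showed that a semigroup generator $S$ is
$m$-sectorial with semi-angle $\alpha\in[0,\pi/2)$ exactly when the
numerical ranges of the operators $T(t)=\exp(-tS)$ lie in a certain set
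$\Omega(\alpha)$. We give a short elementary proof of their theorem.
One differentiation yields the norm inequality
$\|T(t)+\zeta(I-T(t))\|\le 1$ for $|\zeta|\le\cos\alpha$. The inclusion
follows because $\Omega(\alpha)$ is the Stolz region
$|z|+|1-z|\cos\alpha\le 1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\sH$ is a complex Hilbert space whose inner product
$(\cdot,\cdot)$ is linear in the first argument, and $I$ is the identity
operator. We write $\dom A$ for the domain of a linear operator $A$ and
\[
W(A)=\{(Au,u):u\in\dom A,\ \|u\|=1\}
\]
for its \textit{numerical range}. The angle $\alpha$ always belongs to
$[0,\pi/2)$.

\subsection{Semigroups and sectorial generators}

As in \cite{AZ}, the \textit{generator} of a $C_0$-semigroup
$\{T(t)\}_{t\ge0}$ is the operator
\begin{equation}\label{gen}
Su=\lim_{t\to+0}\frac{u-T(t)u}{t},
\end{equation}
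defined wherever the limit exists, and we write $T(t)=\exp(-tS)$.
We take the following basic facts from semigroup theory.

\begin{proposition}[{\cite[Section II.1]{EN}}]\label{basic}
Let $T(t)=\exp(-tS)$ be a $C_0$-semigroup on $\sH$.
\begin{enumerate}
\item[(a)] The domain of $S$ is dense. For $u\in\dom S$ the orbit $T(t)u$
stays in $\dom S$ and is continuously differentiable, with derivative
$-ST(t)u$.
\item[(b)] The operator $S+\lambda I$ maps $\dom S$ onto $\sH$ for all
sufficiently large real $\lambda$.
\end{enumerate}
\end{proposition}

\begin{definition}[cf.\ \cite{Ka}]\label{sect}
Let
\[
\cS(\alpha)=\{z\in\dC:|z|\cos\alpha\le\RE z\}
\]
be the closed sector $|\arg z|\le\alpha$. An operator $S$ is
\textit{$m$-$\alpha$-sectorial} if $W(S)\subseteq\cS(\alpha)$ and
$S+\lambda I$ is surjective for some $\lambda>0$.
\end{definition}

Such an operator is $m$-accretive, so the $C_0$-semigroup $\exp(-tS)$
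exists \cite[Chapter IX]{Ka}.

\subsection{Quasi-sectorial contractions and their numerical range}

\begin{definition}[\cite{CZ}]\label{quasi}
A contraction on $\sH$ is \textit{quasi-sectorial} with semi-angle $\alpha$
if its numerical range lies in
\[
D_\alpha=\{z:|z|\le\sin\alpha\}\cup
\{z:1-z\in\cS(\alpha),\ |1-z|\le\cos\alpha\}.
\]
\end{definition}

Cachia and Zagrebnov \cite{CZ} introduced this class to study the
approximation of semigroups in operator norm. They stated that $\exp(-tS)$
is quasi-sectorial whenever $S$ is $m$-$\alpha$-sectorial. Their argument
had a gap, which Zagrebnov \cite{Z1} repaired for $\alpha\le\pi/4$.
Arlinski\u{\i} and Zagrebnov \cite[Theorem 3.4]{AZ} then settled all
$\alpha<\pi/2$. They also replaced $D_\alpha$ by a subset $\Omega(\alpha)$,
the image of a lens under $w\mapsto w^2$, and proved a converse. Theirs is
the only earlier proof for all angles that we know of, and the later
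accounts \cite{A2,Z2} refer to it.

That proof uses Arlinski\u{\i}'s class $C_\sH(\alpha)$ of operators $T$ with
$\|T\sin\alpha\pm iI\cos\alpha\|\le1$, and his theorem \cite{A1} that the
class is closed under commuting products. The Cayley transform and the
Euler formula then place $\exp(-tS/2)$ in this class. A curvature
computation shows that $\Omega(\alpha)$ is convex, and Kato's mapping
theorem for numerical ranges \cite{Kato} is applied to the square of
$\exp(-tS/2)$.

Theorem \ref{main} below is the full Arlinski\u{\i}--Zagrebnov theorem,
proved without any of these steps. We use the standard energy method, that
is, we differentiate squared norms along orbits. The new point is the choice
of the curve, which combines an orbit with its own time reversal. This gives
a norm inequality (Theorem \ref{norm}) that we have not met in the
literature, and the numerical range can be read off from it.

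\section{A norm inequality for the semigroup}

We begin with the Cauchy--Schwarz inequality for sectorial forms, with its
sharp constant. The inequality is known: it follows from the representation
of sectorial forms in \cite[Chapter VI]{Ka}, and it is in common use for
matrices, see e.g.\ \cite{Al,NZ}. We include a proof by polarization.

\begin{lemma}\label{CS}
If $W(S)\subseteq\cS(\alpha)$, then
\begin{equation}\label{cs}
2\cos\alpha\,|(Sx,y)|\le\RE(Sx,x)+\RE(Sy,y),\qquad x,y\in\dom S.
\end{equation}
\end{lemma}

\begin{proof}
After multiplying $x$ by a number of modulus one, we may assume that
$(Sx,y)\ge0$. Put $q(v)=(Sv,v)$ and let $\alpha<\beta<\pi/2$. Then
\begin{multline*}
e^{i\beta}q(x-e^{-i\beta}y)-e^{-i\beta}q(x-e^{i\beta}y)\\
=2i\sin\beta\,\bigl[q(x)+q(y)-2\cos\beta\,(Sx,y)\bigr],
\end{multline*}
as one sees by expanding the left side, where the terms with $(Sy,x)$
cancel. Both $e^{i\beta}\cS(\alpha)$ and $-e^{-i\beta}\cS(\alpha)$ lie in
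the closed upper half-plane, hence so does the left side. Thus the square
bracket has non-negative real part. Now let $\beta\to\alpha$.
\end{proof}

\begin{theorem}\label{norm}
Let $S$ be $m$-$\alpha$-sectorial and $T(t)=\exp(-tS)$. Then
\begin{equation}\label{key}
\|T(t)+\zeta(I-T(t))\|\le1
\end{equation}
for all $t\ge0$ and all $\zeta\in\dC$ with $|\zeta|\le\cos\alpha$.
\end{theorem}

\begin{proof}
The case $t=0$ is trivial. Fix $t>0$ and $u\in\dom S$, and for
$0\le s\le t/2$ put
\[
x(s)=T(s)u,\qquad y(s)=\zeta\,T(s)u+(1-\zeta)\,T(t-s)u.
\]
By Proposition \ref{basic}(a) both curves lie in $\dom S$, and
\[
x'=-Sx,\qquad y'=Sy-2\zeta Sx.
\]
Hence, by \eqref{cs},
\[
\frac12\,\frac{d}{ds}\bigl(\|y\|^2-\|x\|^2\bigr)
=\RE(Sy,y)+\RE(Sx,x)-2\RE\bigl[\zeta(Sx,y)\bigr]\ge0.
\]
The two curves meet at $s=t/2$. Therefore $\|y(0)\|\le\|x(0)\|$, that is,
\[
\|\zeta u+(1-\zeta)T(t)u\|\le\|u\|.
\]
Since $\dom S$ is dense, this proves \eqref{key}.
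\end{proof}

\section{Numerical range of the semigroup}

\begin{definition}[\cite{AZ}]\label{Omega}
Set $\Omega(\alpha)=\{w^2:w\in C(\alpha)\}$, where
\[
C(\alpha)=\{w\in\dC:|w|\le1,\ 2|\IM w|\le(1-|w|^2)\tan\alpha\}.
\]
\end{definition}

For $\alpha>0$ the set $C(\alpha)$ is the lens
$|w\sin\alpha\pm i\cos\alpha|\le1$, while $C(0)=[-1,1]$ and
$\Omega(0)=[0,1]$. The next lemma identifies $\Omega(\alpha)$ as a classical
closed \textit{Stolz region}. For the use of these regions in operator
theory, and their relation to sectors under the Cayley transform, see
Gomilko and Tomilov \cite[Section 4]{GT}.

\begin{lemma}\label{Stolz}
One has
\begin{equation}\label{stolz}
\Omega(\alpha)=\{z\in\dC:|z|+|1-z|\cos\alpha\le1\}.
\end{equation}
Moreover, every $z\in\Omega(\alpha)$ satisfies $1-z\in\cS(\alpha)$ and
$z\in D_\alpha$.
\end{lemma}

\begin{proof}
Both sets in \eqref{stolz} lie in the closed unit disk, so let $z=w^2$ with
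$|w|\le1$. The identity
\[
|1-w^2|^2=(1-|w|^2)^2+4(\IM w)^2
\]
shows that $w\in C(\alpha)$ if and only if
$|1-z|^2\le(1-|z|)^2(1+\tan^2\alpha)$. Taking square roots gives
\eqref{stolz}.

If $z\in\Omega(\alpha)$, then $|1-z|\cos\alpha\le1-|z|\le\RE(1-z)$, so
$1-z\in\cS(\alpha)$. Either $|1-z|\le\cos\alpha$, or else \eqref{stolz}
gives $|z|\le1-\cos^2\alpha\le\sin\alpha$. In both cases $z\in D_\alpha$.
\end{proof}

\begin{theorem}[Arlinski\u{\i}--Zagrebnov]\label{main}
Let $\alpha\in[0,\pi/2)$.
\begin{enumerate}
\item[(1)] If $S$ is $m$-$\alpha$-sectorial, then
\[
W(\exp(-tS))\subseteq\Omega(\alpha),\qquad t\ge0,
\]
and each $\exp(-tS)$ is a quasi-sectorial contraction with semi-angle
$\alpha$.
\item[(2)] If a $C_0$-semigroup $T(t)=\exp(-tS)$ satisfies
$W(T(t))\subseteq\Omega(\alpha)$ for all sufficiently small $t\ge0$, then
$S$ is $m$-$\alpha$-sectorial.
\end{enumerate}
\end{theorem}

\begin{proof}
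(1) Let $z=(\exp(-tS)u,u)$ with $\|u\|=1$. By \eqref{key},
\[
|z|+|1-z|\cos\alpha=\max_{|\zeta|\le\cos\alpha}|z+\zeta(1-z)|\le1.
\]
So $z\in\Omega(\alpha)\subseteq D_\alpha$ by Lemma \ref{Stolz}. The case
$\zeta=0$ of \eqref{key} says that $\exp(-tS)$ is a contraction.

(2) Let $u\in\dom S$ with $\|u\|=1$. For small $t>0$, Lemma \ref{Stolz}
gives $1-(T(t)u,u)\in\cS(\alpha)$. As $\cS(\alpha)$ is a closed cone,
\eqref{gen} yields
\[
(Su,u)=\lim_{t\to+0}\frac{1-(T(t)u,u)}{t}\in\cS(\alpha).
\]
By Proposition \ref{basic}(b), $S+\lambda I$ is surjective for some
$\lambda>0$. Thus $S$ is $m$-$\alpha$-sectorial.
\end{proof}

\section{Conclusion}

We close with three by-products, none of which was used above.

\medskip
(a) Inequality \eqref{key} contains Arlinski\u{\i}'s result
$\exp(-tS)\in C_\sH(\alpha)$ (see \cite{A1} and \cite[Theorem 2.7]{AZ}), on
which the earlier proof rests. Indeed, for $\alpha>0$ and
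$\zeta=e^{\pm i\alpha}\cos\alpha$,
\[
T+\zeta(I-T)=\mp ie^{\pm i\alpha}\,(T\sin\alpha\pm iI\cos\alpha).
\]
So the two inequalities defining $C_\sH(\alpha)$ correspond to two points of
the circle $|\zeta|=\cos\alpha$. Having the whole circle is what makes the
mapping theorem unnecessary. The convexity of $\Omega(\alpha)$
\cite[Lemma 3.2]{AZ} is also immediate, since \eqref{stolz} describes a
sublevel set of a convex function.

\medskip
(b) The proof of Theorem \ref{main}(2) only needs
$W(I-T(t_n))\subseteq\cS(\alpha)$ along one sequence $t_n\to+0$. Since
$1-D_\alpha\subseteq\cS(\alpha)$, each of the three conditions \eqref{key},
$W(T(t))\subseteq\Omega(\alpha)$ and $W(T(t))\subseteq D_\alpha$, imposed
for all $t\ge0$ or only along such a sequence, characterizes
$m$-$\alpha$-sectorial generators.

\medskip
(c) Inequality \eqref{key} survives averaging in $t$ against a probability
measure. Hence, for $m$-$\alpha$-sectorial $S$, it holds with $T(t)$
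replaced by the strong integral
\[
(I+\lambda S)^{-n}=\int_0^\infty\frac{s^{n-1}e^{-s}}{(n-1)!}\,
T(\lambda s)\,ds,\qquad\lambda>0.
\]
It follows that $W((I+\lambda S)^{-n})\subseteq\Omega(\alpha)$ for every
$n\ge1$. In \cite[Remark 3.7]{AZ} this inclusion is recorded for $n=1$ and
for even $n$.

\end{document}
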